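\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\rpd}{\mathrm{RPD}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}

\title{Rapid and Slow Mixing on Reduced Pipe Dreams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Billey, McCausland and Minnerath proposed sampling the reduced pipe dreams of a permutation $w\in S_n$ by a random walk on the Rubey lattice, and asked for a bound on its mixing time. We prove that the walk mixes in $O(n^{12})$ steps for every $w$ once all flips of the pipe dream complex are allowed. The proof straightens that complex into a convex polytope by a Lipschitz, volume-preserving map. For the original walk we deduce a polynomial bound when $w$ avoids $4321$ or avoids both $1243$ and $2143$, and the bound $\exp(O(n\log^2 n))$ for all $w$. We also find intervals of the Rubey lattice on which the original walk needs $2^{n-O(\log n)}$ steps. Whether it is polynomial on every whole Rubey lattice remains open.
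\end{abstract}

\section{Introduction}

The reduced pipe dreams of a permutation $w\in S_n$ index the monomials of its Schubert polynomial \cite{BB,BJS,FK}. For special choices of $w$ they encode lozenge tilings, triangulations and multitriangulations. Random reduced pipe dreams are hard to study in general, because the rule that two pipes cross at most once is not local. See \cite{APP} for recent simulations.

Rubey \cite{Rubey} ordered the set $\rpd(w)$ of reduced pipe dreams by generalized chute moves and conjectured that the result is a lattice. This was proved by Billey, McCausland and Minnerath \cite{BMM} and independently in \cite{ADMNT}. To produce a uniformly random element of $\rpd(w)$, the authors of \cite[\S6]{BMM} proposed a random walk on the Hasse diagram, which we call the \emph{lattice walk}, and asked for a bound on its mixing time.

A step of the lattice walk moves the crossing of two pipes to another tile where they meet, provided that they enclose a rectangle in between. Without this proviso the move is a \emph{flip}. Our main theorem says that the \emph{flip walk} is an efficient sampler for every permutation. Precise definitions are in Section~\ref{sec:background}.

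\begin{theorem}\label{thm:flip}
Let $w\in S_n$. If $\cS$ contains at most half of the elements of $\rpd(w)$, then at least $|\cS|/(2n^3)$ flips join $\cS$ to its complement. The flip walk on $\rpd(w)$ has mixing time $O(n^{12})$.
\end{theorem}

Polynomial bounds, with better exponents, were known for special families. These include lozenge tilings \cite{LRS,RT}, which cover Grassmannian $w$, and triangulations of a convex polygon \cite{MRS,MT,EF,AFST}, where $w=[1,n,n-1,\dots,2]$. More generally, a \emph{$k$-triangulation} of an $n$-gon is a maximal set of diagonals with no $k+1$ pairwise crossing. These are the reduced pipe dreams of $[1,\dots,k,n-k,\dots,k+1]$, and a flip replaces one diagonal \cite{PP,Stump}.

\begin{corollary}
For all $k$ and $n>2k$, the flip graph on $k$-triangulations of the $n$-gon has edge expansion at least $1/(2n^3)$.
\end{corollary}

The key tool is a convex polytope that is divided into cells of equal volume, one for each reduced pipe dream. The cells need not be convex, but they are images of simplices under a map whose distortion we control. We can then apply an isoperimetric inequality, as Karzanov and Khachiyan \cite{KK} did for linear extensions.

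The polytope comes from a version of the string parametrization of a Demazure crystal \cite{BZ,Kashiwara,Littelmann}, which Fujita \cite{Fujita} related to pipe dreams. Its recursive construction parallels the mitosis of Knutson and Miller \cite{KM}. It uses crystal operators on matrices, whose compatibility with matrix Schubert varieties was shown by Price, Stelzer and Yong \cite{PSY}. We need metric estimates, so we prove all the required properties directly.

By routing flips along edges of the Hasse diagram, we obtain bounds for the walk of \cite{BMM}.

\begin{theorem}\label{thm:lattice}
Let $w\in S_n$. The mixing time of the lattice walk on $\rpd(w)$ is
\begin{enumerate}
\item[(a)] $O(n^{12})$ if $w$ avoids both $1243$ and $2143$,
\item[(b)] $n^{O(1)}$ if $w$ avoids $4321$,
\item[(c)] $\exp(O(n\log^2 n))$ for every $w$.
\end{enumerate}
\end{theorem}

Part (a) includes all $\nu$-Tamari lattices \cite{CPS}. Part (c) improves the bound $\exp(O(n^2))$ that follows from connectivity. We do not prove a polynomial bound for the lattice walk for all $w$. Our last theorem shows that such a bound is false for intervals of the lattice, even just beyond the class in (b).

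\begin{theorem}\label{thm:slow}
For each even $n\geq6$ there is a $54321$-avoiding $w\in S_n$ and an interval of its Rubey lattice on which the lattice walk has mixing time at least $2^{n-O(\log n)}$.
\end{theorem}

Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:raise} studies a raising operation on nonnegative matrices. In Section~\ref{sec:proof} we build the polytope and prove Theorem~\ref{thm:flip}. Theorems~\ref{thm:lattice} and~\ref{thm:slow} are proved in Section~\ref{sec:compare}, and Section~\ref{sec:conclusion} lists open problems.

\section{Background}\label{sec:background}

We use the conventions of \cite{BMM}. A \emph{pipe dream} $D$ is a finite set of tiles, in matrix coordinates, drawn as crosses. All other tiles are bumps. We orient the pipes from the left boundary to the top, so they travel east and north. At a bump, one pipe turns left (east to north) and the other turns right.

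We write $D\in\rpd(w)$ if the pipe entering row $i$ leaves in column $w(i)$ for every $i$, and no two pipes cross twice. Then $D$ has $\ell=\ell(w)$ crosses, all at tiles $(i,j)$ with $i+j\le n$. Pipes are labeled by their exit columns. Two pipes cross exactly when they form an inversion, and the larger one is horizontal at the crossing.

A \emph{flip} is a pair $D,D'\in\rpd(w)$ with $|D\setminus D'|=1$. Exchanging a cross and a bump of $D$ gives a flip exactly when the same two pipes meet at both tiles \cite{PP}. In particular, each bump can be flipped in at most one way. The flip is a \emph{cover} if the two tiles are the southwest and northeast corners of a rectangle whose other two corners are bumps and whose remaining tiles are crosses. Moving the cross northeast is a generalized ladder move, and the reverse is a generalized chute move. Each cross has at most one move of each kind. The \emph{Rubey lattice} is the order in which ladder moves go up.

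An \emph{antidiagonal} is a set of tiles, each strictly northeast of the previous one. For $F\subseteq[n]^2$, let $\ad_{pq}(F)$ be the largest size of an antidiagonal in $F\cap([p]\times[q])$. Put $r_w(p,q)=\#\{i\le p: w(i)\le q\}$.

\begin{theorem}[{\cite[Thm.~B]{KM}}]\label{thm:KM}
A set $F\subseteq[n]^2$ is disjoint from some $D\in\rpd(w)$ if and only if $\ad_{pq}(F)\le r_w(p,q)$ for all $p,q$.
\end{theorem}

The function $\ad_{pq}$ grows by $0$ or $1$ when $p$ or $q$ grows by $1$. So, exactly as for ranks of matrices \cite{Fulton}, it suffices to check these inequalities at the southeast corners of the components of the Rothe diagram of $w$.

\begin{definition}
The \emph{flip walk} stays put with probability $1/2$. Otherwise it picks a uniform tile of $[n]^2$ and flips it if it is a flippable bump. The \emph{lattice walk} picks a uniform cross and one of the two kinds of move, and makes that move if it exists. The lattice walk on an interval rejects moves that leave the interval.
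\end{definition}

Both walks are symmetric, so the uniform distribution is stationary. The \emph{mixing time} is the number of steps needed to come within total variation distance $1/4$ of it from every start. A graph has \emph{edge expansion at least $h$} if at least $h|\cS|$ edges leave each set $\cS$ of at most half the vertices.

\begin{lemma}\label{lem:cheeger}
If the graph of either walk on $\rpd(w)$ has edge expansion at least $h$, then that walk has mixing time $O(n^6h^{-2}+n^8)$.
\end{lemma}

\begin{proof}
Every edge has transition probability at least $1/(2n^2)$. By Cheeger's inequality, the second eigenvalue is at most $1-h^2/(8n^4)$. Since $\log|\rpd(w)|=O(n^2)$, the standard spectral bound \cite[Ch.~12--13]{LP} gives the claim once we know that the least eigenvalue $\lambda$ satisfies $1+\lambda=\Omega(n^{-6})$. For the flip walk, $\lambda\geq0$.

For the lattice walk, with transition probabilities $p$, an eigenfunction $f$ satisfies
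\[
(1+\lambda)\sum_D f(D)^2=\frac12\sum_{D,D'}p(D,D')\,(f(D)+f(D'))^2 .
\]
From each $D$, apply ladder moves to one cross until it is stuck. This takes fewer than $n$ steps and ends at a loop. So $f(D)$ is a combination, with coefficients of absolute value at most $1$, of at most $n$ terms $f(D')+f(D'')$ with $p(D',D'')\geq n^{-2}$. The steps can be retraced by chute moves, so each term is used by $O(n^3)$ starting points. Cauchy--Schwarz gives $1+\lambda=\Omega(n^{-6})$.
\end{proof}

\begin{theorem}[\cite{DF}; see also \cite{LS}]\label{thm:DF}
Let a convex body $K$ be partitioned into measurable sets $K_1,K_2,K_3$. In any norm,
\[
\vol K_3\geq\frac{2\operatorname{dist}(K_1,K_2)}{\operatorname{diam}K}\,\min(\vol K_1,\vol K_2).
\]
\end{theorem}

\section{The Raising Operation}\label{sec:raise}

Throughout, $a$ is a nonnegative real $n\times n$ matrix with row sums $\rho_r(a)$ and total sum $|a|$. We write $\ad_{pq}(a)$ for $\ad_{pq}$ of its support, and $t_+=\max(t,0)$. Define
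\[
\Sigma_w=\{a: a\text{ vanishes on some }D\in\rpd(w)\}.
\]
This is a union of orthants of dimension $d=n^2-\ell$, one for each reduced pipe dream. By Theorem~\ref{thm:KM}, $a\in\Sigma_w$ if and only if $\ad_{pq}(a)\le r_w(p,q)$ for all $p,q$.

\subsection{Definition and basic properties}

Fix $i<n$, and write $u_j=a_{ij}$ and $v_j=a_{i+1,j}$.

\begin{definition}
Let $\tau\geq0$. Put $\sigma_n=\tau$, and for $j=n,\dots,1$ put
\[
u_j'=u_j+(v_j-\sigma_j)_+,\qquad v_j'=v_j-(v_j-\sigma_j)_+,\qquad \sigma_{j-1}=u_j+(\sigma_j-v_j)_+ .
\]
The matrix $E_i^\tau a$ is $a$ with rows $i,i+1$ replaced by $u',v'$. Let
\[
\varphi_i(a)=\max_{1\le k\le n}\,(u_1+\dots+u_k-v_1-\dots-v_{k-1})\geq0 .
\]
The pair $(a,\tau)$ is \emph{$i$-admissible} if $\varphi_i(a)=0$ and $\tau\le\rho_{i+1}(a)-\rho_i(a)$.
\end{definition}

Note that $E_i^\tau$ preserves nonnegativity and all column sums.

\begin{lemma}\label{lem:bijection}
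The map $(a,\tau)\mapsto E_i^\tau a$ is a homeomorphism from the $i$-admissible pairs onto the nonnegative matrices. It and its inverse preserve integrality. For an admissible pair, rows $i$ and $i+1$ of $E_i^\tau a$ have sums $\rho_{i+1}(a)-\tau$ and $\rho_i(a)+\tau$.
\end{lemma}

\begin{proof}
Suppose first that all entries are integers. For $j=n,\dots,1$, write $v_j$ closing brackets and then $u_j$ opening brackets, and match brackets as usual. What remains is $\varepsilon$ closing brackets followed by $\varphi_i(a)$ opening brackets, where $\varepsilon=\varphi_i(a)+\rho_{i+1}(a)-\rho_i(a)$.

If we prepend $\tau$ opening brackets, then $\sigma_j$ counts those opening brackets that are waiting when column $j$ is reached. Hence $E_i^\tau$ reverses all unmatched closing brackets except the first $\tau$. This leaves the matched pairs unchanged. On admissible pairs, the inverse therefore records $\tau=\varepsilon$ and reverses all unmatched opening brackets. The row sums follow.

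Within the first $j$ columns, the inverse moves a total of $\max_{k\le j}(u_1+\dots+u_k-v_1-\dots-v_{k-1})$ down one row. So both maps are given by continuous, positively homogeneous formulas. Their domains are rational polyhedral cones, and the claims extend from integer points by scaling and density.
\end{proof}

\subsection{Path weights}

For a matrix $Z$ with positive entries, let $H_j(Z)$ be the upper triangular matrix whose $(r,s)$ entry is $Z_{rj}Z_{r+1,j}\cdots Z_{sj}$. The $(r,s)$ entry of $H_j\cdots H_k$ sums the weights of the south/east lattice paths from tile $(r,j)$ to tile $(s,k)$. By the Lindstr\"om--Gessel--Viennot lemma, every minor of this product is a sum of squarefree monomials in $Z$.

Set $Z_{rj}=\theta^{a_{rj}}$, and write $\deg f=\lim_{\theta\to\infty}\log_\theta f$. For $I\subseteq[n]$, let $\nu_{j,I}(a)$ be the degree of the minor of $H_j\cdots H_n$ with rows $1,\dots,|I|$ and columns $I$. It is a maximum of linear forms in $a$ with coefficients in $\{0,1\}$, where an empty maximum is $-\infty$. Triangularity gives
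\begin{align}
\nu_{j,[i]}(a)&=\sum_{r\le i,\ s\geq j}a_{rs},\label{eq:rect}\\
\nu_{1,[i-1]\cup\{i+1\}}(a)&=\rho_1(a)+\dots+\rho_{i-1}(a)+\rho_{i+1}(a)+\varphi_i(a).\label{eq:phi}
\end{align}
The next proof uses a standard identity from geometric crystals and geometric RSK \cite{BK,NY}.

\begin{lemma}\label{lem:paths}
Let $\tau\geq0$ and $a'=E_i^\tau a$.
\begin{enumerate}
\item[(i)] If $i\in I$ and $i+1\notin I$, then $\nu_{j,I}(a')=\max\big(\nu_{j,I}(a),\,\nu_{j,s_iI}(a)-\tau\big)$, where $s_i=(i,i+1)$. For all other $I$, $\nu_{j,I}(a')=\nu_{j,I}(a)$.
\item[(ii)] If $p\neq i$, then $\ad_{pq}(a')=\ad_{pq}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U_j=Z_{ij}$, $V_j=Z_{i+1,j}$ and $t_n=\theta^{-\tau}$. Define
\[
U_j'=U_j(1+t_jV_j),\qquad V_j'=V_j/(1+t_jV_j),\qquad t_{j-1}=t_jV_j/U_j',
\]
and let $Z'$ be $Z$ with rows $U',V'$. By induction, $\deg t_j=-\sigma_j$ and $\deg Z'=a'$. Direct multiplication gives
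\[
\begin{pmatrix}U_j&U_jV_j\\0&V_j\end{pmatrix}\begin{pmatrix}1&0\\t_j&1\end{pmatrix}
=\begin{pmatrix}1&0\\t_{j-1}&1\end{pmatrix}\begin{pmatrix}U_j'&U_j'V_j'\\0&V_j'\end{pmatrix}.
\]
Let $Y(t)$ be the identity matrix with an extra entry $t$ at $(i+1,i)$. In $H_j$, the entries above this $2\times2$ block are multiples of its first row, and the entries to its right are multiples of its second column. Since $U_j'V_j'=U_jV_j$, we get $H_j(Z)Y(t_j)=Y(t_{j-1})H_j(Z')$. Therefore
\begin{equation}\label{eq:commute}
H_j(Z)\cdots H_k(Z)\,Y(t_k)=Y(t_{j-1})\,H_j(Z')\cdots H_k(Z').
\end{equation}
Left multiplication by $Y$ preserves minors in the top rows. Right multiplication by $Y(t)$ adds $t$ times column $i+1$ to column $i$. Taking $k=n$ and passing to degrees proves (i), since no cancellation occurs.

Now compare the $(i,i+1)$ entries in \eqref{eq:commute}. The heaviest path from $(i,j)$ to $(i+1,k)$ has the same weight in $a$ and $a'$. This weight equals the total of the block $\{i,i+1\}\times[j,k]$ exactly when the support of the block has no antidiagonal of size two. So that property is the same for $a$ and $a'$.

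Let $p>i$, and take an antidiagonal in $[p]\times[q]$ in the support of one of the two matrices. If it has two tiles in rows $i,i+1$, we can replace them by two tiles in the support of the other matrix within the same range of columns. If it has one tile there, we can replace it within its column. This proves (ii) for $p>i$, and the case $p<i$ is trivial.
\end{proof}

\begin{proposition}\label{prop:mitosis}
Suppose $w(i)<w(i+1)$, $\varphi_i(a)=0$ and $\tau\geq0$. Then $E_i^\tau a\in\Sigma_w$ if and only if $a\in\Sigma_{ws_i}$.
\end{proposition}

\begin{proof}
The functions $r_w$ and $r_{ws_i}$ agree for $p\neq i$. By Lemma~\ref{lem:paths}(ii), it suffices to show that the conditions with $p=i$ are redundant on both sides. With $r^\pm=r_w(i\pm1,q)$, we have
\[
r_w(i,q)=\min(r^-+1,\,r^+),\qquad r_{ws_i}(i,q)=\max(r^-,\,r^+-1).
\]
Every matrix satisfies $\ad_{iq}\le\min(\ad_{i-1,q}+1,\ad_{i+1,q})$, which handles $w$. Since $\varphi_i(a)=0$, each positive entry in row $i$ of $a$ has a positive entry strictly to its left in row $i+1$. So an antidiagonal whose lowest tile is in row $i$ extends to row $i+1$. Hence $\ad_{iq}(a)\le\max(\ad_{i-1,q}(a),\ad_{i+1,q}(a)-1)$, which handles $ws_i$.
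\end{proof}

\section{Proof of Rapid Mixing for Flips}\label{sec:proof}

\begin{theorem}\label{thm:cone}
There is a convex polyhedral cone $\cC\subseteq\R^d$ and a homeomorphism $\Phi:\cC\to\Sigma_w$ that preserves $d$-dimensional volume, such that $|\Phi(\xi)|$ is linear in $\xi$, and
\[
\|\Phi(\xi)-\Phi(\xi')\|_\infty\le2\|\xi-\xi'\|_1,\qquad \|\xi\|_1\le n\,|\Phi(\xi)| .
\]
\end{theorem}

\begin{proof}
Let $w^0$ be the longest permutation. Choose a sequence $w^k=w^{k-1}s_{i_k}$ of decreasing lengths that ends at $w^M=w$, where $M=\binom n2-\ell$. The set $\Sigma_{w^0}$ is the orthant of matrices $z$ supported on $\{i+j>n\}$. The points $\xi=(z,\tau_1,\dots,\tau_M)$ with all $\tau_k\geq0$ thus form the orthant $\R_{\geq0}^d$. Define
\[
a^0=z,\qquad a^k=E_{i_k}^{\tau_k}a^{k-1},\qquad \Phi(\xi)=a^M .
\]
Let $\cC$ consist of those $\xi$ for which every pair $(a^{k-1},\tau_k)$ is $i_k$-admissible. By Lemma~\ref{lem:bijection}, Proposition~\ref{prop:mitosis} and induction, $\Phi:\cC\to\Sigma_w$ is a homeomorphism and a bijection on integer points. Also $|\Phi(\xi)|=|z|$. Lemma~\ref{lem:paths}(i) shows, by induction on $k$, that the following holds on all of $\R_{\geq0}^d$.
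\begin{quote}
$(*)$ Each $\nu_{j,I}(a^k)$ is a maximum of linear forms in $z,\tau_1,\dots,\tau_k$ whose $z$-coefficients lie in $\{0,1\}$ and whose $\tau$-coefficients lie in $\{0,-1\}$.
\end{quote}

\emph{Convexity.} Define linear forms $\rho_r^k$ in $\xi$ as follows. Start with $\rho_r^0=\rho_r(z)$. At step $k$, with $i=i_k$, put $\rho_i^k=\rho_{i+1}^{k-1}-\tau_k$ and $\rho_{i+1}^k=\rho_i^{k-1}+\tau_k$, and keep the others. If the first $k$ steps are admissible, these are the row sums of $a^k$. By \eqref{eq:phi} and induction on $k$, the set $\cC$ is cut out of $\R^d_{\geq0}$ by the inequalities
\[
\nu_{1,[i-1]\cup\{i+1\}}(a^{k-1})\le\rho_1^{k-1}+\dots+\rho_{i-1}^{k-1}+\rho_{i+1}^{k-1},\qquad \tau_k\le\rho_{i+1}^{k-1}-\rho_i^{k-1},
\]
for all $k$, with $i=i_k$. By $(*)$, this is a finite system of linear inequalities with integer coefficients.

\emph{Volume.} The cone $\cC$ has dimension $d$, and it is a finite union of $d$-dimensional rational cones on which $\Phi$ is linear. Each of these maps injectively into one orthant of $\Sigma_w$, and its integer points map onto those of its image. The integer points of a full-dimensional cone generate the lattice. So each linear piece has determinant $\pm1$.

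\emph{Lipschitz bound.} By \eqref{eq:rect}, the $(i,j)$ entry of $\Phi(\xi)$ is $\nu_{j,[i]}-\nu_{j,[i-1]}-\nu_{j+1,[i]}+\nu_{j+1,[i-1]}$ evaluated at $a^M$, where empty sums are zero. By $(*)$, this is piecewise linear with coefficients in $[-2,2]$.

\emph{Size.} For $\xi\in\cC$, put $\Psi_k=\sum_r w^k(r)\rho_r^k$. Then $|z|\le\Psi_k\le n|z|$, and
\[
\Psi_k-\Psi_{k-1}=\big(w^{k-1}(i_k)-w^{k-1}(i_k+1)\big)\tau_k\geq\tau_k .
\]
Hence $\sum_k\tau_k\le(n-1)|z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Let $K=\{\xi\in\cC:|\Phi(\xi)|\le1\}$. This convex polytope has $\ell^1$-diameter at most $2n$. Its image is the union of the simplices
\[
\Delta_D=\{a: a\text{ vanishes on }D,\ |a|\le1\},\qquad D\in\rpd(w).
\]
Normalize volume so that each simplex has volume $1$.

Let $b$ be the number of flips leaving $\cS$, and let $\delta>0$ be small. For $D\in\cS$, call a bump an \emph{exit} if flipping it leaves $\cS$. Let $G_D$ consist of those $a\in\Delta_D$ that exceed $\delta$ at every exit, and also exceed $\delta$ at all but at most one of the $d$ bumps. One prescribed coordinate is at most $\delta$ on a set of volume at most $d\delta$, and two are on a set of volume $O(\delta^2)$. Put
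\[
K_1=\Phi^{-1}\Big(\bigcup_{D\in\cS}G_D\Big),\qquad K_2=\Phi^{-1}\Big(\bigcup_{D\notin\cS}\Delta_D\Big),\qquad K_3=K\setminus(K_1\cup K_2).
\]
As $\delta\to0$, we have $\vol K_1\to|\cS|\le\vol K_2$ and $\vol K_3\le bd\delta+O(\delta^2)$.

Let $a\in G_D$ and $a'\in\Delta_{D'}$, with $D\in\cS$ and $D'\notin\cS$. The matrix $a'$ vanishes on $D'\setminus D$. This set either contains two bumps of $D$ or consists of a single exit. In both cases $\|a-a'\|_\infty>\delta$. So $\operatorname{dist}(K_1,K_2)\geq\delta/2$, and Theorem~\ref{thm:DF} gives
\[
bd\delta+O(\delta^2)\geq\frac{\delta}{2n}\,\vol K_1 .
\]
Letting $\delta\to0$ gives $b\geq|\cS|/(2nd)\geq|\cS|/(2n^3)$. Now apply Lemma~\ref{lem:cheeger}.
\end{proof}

\section{Comparison with the Lattice Walk}\label{sec:compare}

\subsection{Lenses}

Let $e=\{D,D'\}$ be a flip. Write $D\setminus D'=\{A\}$ and $D'\setminus D=\{B\}$, with $A$ southwest of $B$. Let $x<y$ be the pipes that meet at these tiles. Between $A$ and $B$ they trace the same two arcs in $D$ and in $D'$. The upper arc $P$ leaves $A$ northward and the lower arc $Q$ leaves $A$ eastward. The region they enclose is the \emph{lens} of $e$.

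Since $D$ is reduced, any other pipe that meets the lens crosses each arc exactly once. If it enters through $P$, it is horizontal at both crossings, and we call it \emph{horizontal}. Otherwise we call it \emph{vertical}.

The \emph{depth} of $e$ is the number of left turns of $P$, not counting $A$ and $B$. Let $R(w)$ be the maximum, over all inversions $x<y$, of $\#\{i<w^{-1}(y):w(i)<x\}$.

\begin{lemma}\label{lem:lens}
If $e$ has depth $m$, then $Q$ has $m+1$ left turns and $m<R(w)$. If $m=0$, then $e$ is a cover.
\end{lemma}

\begin{proof}
Consider a row strictly between $A$ and $B$. There, each arc either goes straight north across a horizontal pipe, or turns right and then left. Both arcs cross the same horizontal pipes, so both turn in exactly $m$ of these rows. The arc $Q$ has one more left turn, in the row of $A$.

Pipe $x$ follows $P$ in $D$ and $Q$ in $D'$. So the number of its left turns before it crosses $y$ is larger by $m+1$ in $D'$. This number is an entry of the pipe dream tableau, and by \cite[\S5]{BMM} it varies by at most $R(w)$ over $\rpd(w)$.

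If $m=0$, the arcs bound a rectangle. A horizontal pipe enters in every intermediate row, and one leaves in every intermediate row. No pipe moves south, so they all go straight. Thus all tiles of the rectangle other than its corners are crosses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(a)]
Avoiding $1243$ and $2143$ means that $R(w)\le1$. Then every flip is a cover, and we apply Theorem~\ref{thm:flip} and Lemma~\ref{lem:cheeger}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(c)]
Let $e$ have depth $m\geq1$. We join $D$ to $D'$ by flips of depth at most $\lfloor m/2\rfloor$. Put $t=\lceil m/2\rceil$, and let $C$ be the $t$-th left turn of $P$.

If $Q$ also passes through $C$, move the crossing from $A$ to $C$ and then to $B$. These flips have depths $t-1$ and $m-t$.

Otherwise the other pipe at $C$ lies in the lens, so it crosses $P$ at some tile $X$. Exchange $X$ and $C$ in both $D$ and $D'$. The upper arc of these two flips is the part of $P$ between $X$ and $C$, so their depth is at most $\lfloor m/2\rfloor$. The two new pipe dreams form a flip $e^*$ with the same $A$, $B$ and $Q$, and hence with depth $m$. Its upper arc follows the other pipe between $X$ and $C$. By Lemma~\ref{lem:lens}, applied to the smaller lens, its $t$-th left turn is due south of $C$ if $X$ precedes $C$, and due east of $C$ otherwise.

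Repeat with $e^*$ in place of $e$. The sum of the coordinates of $C$ increases each time. It is at most $n$ because $C$ is flippable. So we reach the first case in fewer than $n$ rounds, which completes the route from $D$ to $D'$.

The tile $X$ is one of the $m+1$ right turns of the upper arc of $e^*$, and flipping it recovers $e$. So a given flip occurs in the sequence $e,e^*,e^{**},\dots$ for at most $n(m+1)^n$ choices of $e$. Every edge of the route shares a vertex with a member of this sequence, and every vertex lies on at most $n^2$ flips.

Let $b_m$ count the flips of depth at most $m$ that leave a set $\cS$. If a flip leaves $\cS$, then so does some edge of its route. Hence
\[
b_m\le3n^3(m+1)^n\,b_{\lfloor m/2\rfloor}.
\]
All depths are less than $n$, so $O(\log n)$ applications give $b_n\le\exp(O(n\log^2n))\,b_0$. The result follows from Theorem~\ref{thm:flip} and Lemmas~\ref{lem:lens} and~\ref{lem:cheeger}.
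\end{proof}

\subsection{Permutations avoiding 4321}

Part (b) of Theorem~\ref{thm:lattice} follows in the same way from the next proposition. Its proof uses the classical reflection principle for lattice paths.

\begin{proposition}
If $w$ avoids $4321$, then the two ends of each flip can be joined by a route of covers so that each pipe dream lies on at most $n^{O(1)}$ routes.
\end{proposition}

\begin{proof}
Two pipes that meet the lens of $e$ cannot cross each other, since with $x$ and $y$ they would form a $4321$ pattern. The same pattern arises from a horizontal pipe together with a vertical one. Transposition preserves covers and avoidance of $4321$, and it exchanges horizontal and vertical pipes. So it suffices to route the flips with no horizontal pipe.

Let such a flip have depth $m$ and $r$ vertical pipes. Both arcs turn in every intermediate row, and all crosses of the lens lie on the arcs. Put $A=(i_0,j_0)$, and write $\langle u,k\rangle$ for the tile $(i_0-u,\,j_0+u+k)$. Then $B=\langle m+1,r\rangle$. For $1\le u\le m$, let $\langle u,c_u\rangle$ be the left turn of $P$ and $\langle u,c'_u\rangle$ the right turn of $Q$ in that row. Set $c_0=c_0'=0$ and $c_{m+1}=c'_{m+1}=r$. The sequences $c,c'$ are nondecreasing, and $c\le c'$ entrywise.

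A \emph{pair} consists of nondecreasing integer sequences with $c\le\gamma\le\gamma'\le c'$. A \emph{mark} for it is a tile $\langle t,\gamma_t\rangle$ with $\gamma_t=\gamma'_t$. A marked pair defines a tiling as follows. Erase from $D$ all crosses on $P$ and $Q$, including $A$. Then place crosses at the mark and at all $\langle u,k\rangle$ with
\[
\gamma_{u-1}\le k<\gamma_u\qquad\text{or}\qquad\gamma'_u<k\le\gamma'_{u+1}.
\]
The pair $(c,c')$ gives $D$ when marked at $A$, and $D'$ when marked at $B$. Two kinds of step between marked pairs are covers.
\begin{itemize}
\item Changing one entry $\gamma_u$ or $\gamma'_u$ by $1$, with $u\ne t$, moves a cross diagonally in a $2\times2$ square whose other tiles are bumps.
\item Moving the mark from index $t$ to $t+1$, when both marks are allowed, is a move in a rectangle with two rows.
\end{itemize}
Given $A$ and $B$, the marked pair can be read from its tiling by following the two pipes through $A$. If we also know $(c,c')$, we can recover $e$.

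View $\gamma$ as a lattice path from $(0,0)$ with $L=r+m+2$ steps, whose north steps have abscissas $\gamma_0,\dots,\gamma_{m+1}$. Call two pairs \emph{close} if the words of their paths differ in $O(1)$ letters. Each pair is close to $n^{O(1)}$ others. Below, \emph{joined} means joined by the steps above through close pairs.

\medskip\noindent\textbf{Step 1.} \emph{Close pairs with the same mark are joined.} Given $(\gamma,\gamma')$ and $(\eta,\eta')$, we connect each to $(\min(\gamma,\eta),\max(\gamma',\eta'))$. This pair has the same letter as both of them wherever they agree, so it is close to them. To pass between two comparable sequences, raise the entries of the smaller one from last to first, each to its final value. An intermediate path takes its first north steps from one path and its last north steps from the other, and it has one more north step in between. If two sets of equal size differ in $O(1)$ elements, then so do their sets of $j$ largest elements. So the intermediate paths are close.

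\medskip\noindent\textbf{Step 2.} Call a pair \emph{pointed} if we have chosen a common point $(k,t+1)$ of its two paths, with $0\le t\le m$. Then
\[
\gamma_t\le\gamma'_t\le k\le\gamma_{t+1}\le\gamma'_{t+1}.
\]
Replace $\gamma_t$ by $\gamma'_t$, and $\gamma'_{t+1}$ by $\gamma_{t+1}$. The result is a close pair with marks at both $t$ and $t+1$, and we let it represent the pointed pair. Its first mark depends only on the paths before the point, and its second only on the paths after it.

By Step 1, close pointed pairs are joined if they have the same point and agree on one side of it. The point can also advance along a step common to both paths. Indeed, an east step does not change the representative, and a north step gives a mark common to both representatives.

\medskip\noindent\textbf{Step 3.} We construct a pointed pair $\Pi_s$ for each time $1\le s<L$. Let $\alpha(\cdot)$ and $\beta(\cdot)$ count the east steps of $c$ and $c'$ up to a given time. Put $g=\beta-\alpha\geq0$ and $G=g(s)$. For $1\le k\le G$, let $J_k$ be the largest interval containing $s$ on which $g\geq k$. The east step counts of $\Pi_s$ are
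\[
\alpha+\sum_{k>\lfloor G/2\rfloor}\mathbf 1_{J_k},\qquad \beta-\sum_{k>\lceil G/2\rceil}\mathbf 1_{J_k}.
\]
On entering $J_k$ only $\beta$ increases, and on leaving it only $\alpha$ does. These steps are distinct for distinct $k$, so both formulas define lattice paths. At a time that lies in exactly $k$ of the intervals, the gap $g$ is reduced by $(2k-G)_+\le k\le g$. So $\Pi_s$ is a pair. Its paths meet at time $s$, with abscissa $\lceil(\alpha(s)+\beta(s))/2\rceil$, and we point it there.

The intervals $J_k$ for $s$ and $s+1$ agree whenever both exist. So $\Pi_s$ and $\Pi_{s+1}$ are close, and their points differ by one lattice step. Consider the pair that follows $\Pi_s$ up to time $s$, takes this step, and then follows $\Pi_{s+1}$. By Step 2 it is joined to both. Moreover $\Pi_1$ and $\Pi_{L-1}$ are the pair $(c,c')$, and their representatives carry the marks $A$ and $B$ respectively. We thus have a route from $D$ to $D'$ on which every pair is close to some $\Pi_s$.

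\medskip\noindent\textbf{Step 4.} It remains to recover $(c,c')$ from $\Pi_s$ and $O(1)$ integers of size $O(n)$. If $G=0$, there is nothing to do. Otherwise record $G$ and the endpoints of $J_{k_0}$, where $k_0=\lceil G/2\rceil$. For $k\geq k_0$, the gap of $\Pi_s$ on $J_k\setminus J_{k+1}$ is $g-2k+G\geq G-k$, with equality at the endpoints of $J_k$. So for $k>k_0$, these endpoints are the first and last times in $J_{k_0}$ at which the gap of $\Pi_s$ equals $G-k$. This determines $\alpha$ and $\beta$.
\end{proof}

\subsection{A slow interval}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Write $n=2k+4$ and $N=k+3$. Take the involution
\[
w=[\,1,\ 2,\ k+5,\dots,2k+4,\ k+4,\ k+3,\ 3,\dots,k+2\,],
\]
which avoids $54321$. Let $\cI=\{D\in\rpd(w):D\subseteq[N]^2\}$.

We first show that $\cI$ is an interval. Ladder moves send crosses north and east, so $\cI$ is order-convex. For joins we use the following result of \cite[\S\S3--4]{BMM}. Read the rows from bottom to top, each from left to right. Suppose that $D_1$ and $D_2$ first differ at a cross $(i,j)$ of $D_1$, and let $(i,j')$ be the next bump of $D_1$ to the east. Then $D_1\vee D_2=D_1'\vee D_2$ for some $D_1'>D_1$ that agrees with $D_1$ outside $[i]\times[j']$.

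If $D_1,D_2\in\cI$, the same pipe leaves $[N]^2$ eastward in row $i$ in both, since it meets only bumps afterward. Also, the same pipe enters $(i,j)$ from the west in both. That pipe turns north in $D_2$, so it cannot run through column $N$ in $D_1$. Hence $j'\le N$ and $D_1'\in\cI$. By induction $\cI$ is closed under joins, and by transposition under meets. So it is an interval.

Next we describe its elements by their sets of bumps $F=[N]^2\setminus D$, which have size $N^2-\ell=2N+2$. The Rothe diagram of $w$ has southeast corners $(N-1,N+1)$, $(N+1,N-1)$ and $(N,N)$, and $r_w=2$ at each. All tiles outside $[N]^2$ are bumps. So the conditions of Theorem~\ref{thm:KM} become:
\begin{enumerate}
\item[(i)] $F$ has no antidiagonal of size two within rows $2,\dots,N-1$;
\item[(ii)] $F$ has no antidiagonal of size two within columns $2,\dots,N-1$;
\item[(iii)] $F$ has no antidiagonal of size three.
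\end{enumerate}
Put $A=(N,1)$ and $B=(1,N)$. Given (i) and (ii), an antidiagonal of size three must consist of $A$, $B$ and a tile of $[2,N-1]^2$. If $A$ and $B$ were both crosses, we could therefore add $A$ to $F$, which is impossible by its size. So $\cI$ splits into $\cI_A$, $\cI_B$ and $\cI_0$, according to whether $A$, $B$ or neither is a cross.

For an element of $\cI_0$, the set $F$ lies on the border of the square. By (i), there is some $p\in[2,N-1]$ such that its non-corner tiles in the left column lie in rows $\le p$, and those in the right column lie in rows $\geq p$. Condition (ii) gives a similar column index $q$. Only $2N+2$ tiles are allowed by $(p,q)$, so $|\cI_0|\le(k+1)^2$.

On the other hand, take any south/east path from $(2,2)$ to $(N-1,N-1)$, and add the tiles
\[
(1,1),\ (1,2),\ (2,1),\ (N-1,N),\ (N,N-1),\ (N,N),\ B.
\]
This set has $2N+2$ tiles and satisfies (i)--(iii). Hence $|\cI_A|\geq\binom{2k}k$, and $|\cI_B|=|\cI_A|$ by transposition.

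No cover joins $\cI_A$ to $\cI_B$, since it would exchange $A$ and $B$ and so would require $|F|=3$. The walk is symmetric, so from a uniform element of $\cI_A$ it leaves $\cI_A$ in one step with probability at most $|\cI_0|/|\cI_A|$. The bottleneck bound \cite[Ch.~7]{LP} shows that the mixing time is at least
\[
\frac{1}{4(k+1)^2}\binom{2k}{k}=2^{n-O(\log n)}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The routes in Section~\ref{sec:compare} change only tiles in the rectangle spanned by the flip. In the last example, at least $\binom{2k}k$ flips exchange $A$ and $B$, and every route of this kind passes through $\cI_0$. So a polynomial comparison for all $w$ would have to move crosses outside that rectangle.

\begin{problem}
Is the mixing time of the lattice walk on the whole of $\rpd(w)$ bounded by a polynomial in $n$ for all $w\in S_n$?
\end{problem}

We have not tried to optimize the exponent in Theorem~\ref{thm:flip}.

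\begin{problem}
What is the order of the worst-case mixing time of the flip walk?
\end{problem}

Nonreduced pipe dreams correspond to lower-dimensional faces of $\Sigma_w$, so our volume argument does not apply to them.

\begin{problem}
Does the walk that changes one tile at a time mix rapidly on the set of all pipe dreams with Demazure product $w$?
\end{problem}

\end{document}
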